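# Completions of full groups of shifts of finite type: a short proof by first returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lederle proved that the topological full group of a one-sided irreducible shift of finite type has a totally disconnected locally compact completion with any prescribed finite local prime content. Her proof uses groupoid homology and Matsumoto's classification theorem. We give a self-contained proof that uses neither. The required tree is obtained from the tree of finite paths by deleting the paths that have recently passed a marked edge.

## 1. Introduction

Let $\mathfrak g$ be a finite directed graph that is strongly connected, has at least one edge, and is not a single cycle. Loops and multiple edges are allowed. Let $X$ be its space of one-sided infinite paths, and let $Y\subseteq X$ be non-empty and clopen. Let $\Gamma=\mathcal F(\mathcal G_{\mathfrak g}|_Y)$ be the associated topological full group, as studied by Matui [Mat]. For one vertex, two loops and $Y=X$, this is Thompson's group $V$.

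We write t.d.l.c. for "totally disconnected locally compact" and lpc for "local prime content". The remaining terms are defined in Section 2.

**Theorem** (Lederle [L, Theorem 4.3]). *Let $P$ be a finite set of primes. There are a t.d.l.c. group $G$ and an injective homomorphism $\varphi\colon\Gamma\to G$ with dense image such that, for every compact open subgroup $U\le G$,*
$$\operatorname{lpc}(G)=\operatorname{lpc}([\varphi^{-1}(U)])=P.$$
*More precisely, there is a tree $T$ with a colouring structure $\mathscr C$ and a patterning $\mathscr P=(\mathscr C,(F_l)_{l\in L})$ such that $\Gamma\cong V_{\mathscr C}$ and $P$ is the set of prime divisors of $\prod_l|F_l|$. One can take $G=\operatorname{AAut}_{\mathscr P}(T)$.*

**Previous work.** Caprace and De Medts [CD] embedded the Higman–Thompson groups densely in groups of almost automorphisms of regular trees. Lederle's theorem extends this to all the groups $\Gamma$ and prescribes the primes. For $V$ it answers two questions of Le Boudec and Wesolek [LW]. Garrido and Reid [GR] have since developed a general theory of locally compact full groups.

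The only proof of the theorem that I know of is Lederle's, and I refer throughout to its arXiv version. Its main task is to realise $\Gamma$ on a tree with many interchangeable siblings. This takes four steps.

1. Construct a second graph with many parallel edges, keeping the determinant and cokernel of $I-M^t$, where $M$ is the adjacency matrix.
2. Use Matui's results on groupoid homology to find a clopen set for the second graph whose homology class matches that of $Y$.
3. Apply Matsumoto's classification theorem ([M1, M2], in the form [Mat, Theorem 6.2]) to identify the two groupoids. That theorem rests on Cuntz–Krieger algebras and on the classification of shifts up to flow equivalence.
4. Identify the full group of the second graph with $V_{\mathscr C}$ for its tree of paths.

**What is new.** We eliminate steps 1–3. Section 3 writes down a suitable tree using the paths of the given graph. Its interchangeable siblings come from first returns, of different lengths, to one marked edge. The boundary of the tree is $Y$ itself, and $V_{\mathscr C}$ equals $\Gamma$ as a group of homeomorphisms of $Y$. The embedding $\varphi$ is therefore explicit.

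Markers and first returns are classical tools of symbolic dynamics, and prefix codes are used to produce orbit equivalences in [M3]. Section 4 constructs the standard topology, as in [CD, LB, L], and counts indices along the lines of [L, Proposition 4.2]. It is written out in full, so the proof quotes no result from these papers.

## 2. Definitions

**The full group.** Paths are written from left to right. For a finite path $u$, write $|u|$ for its length, $o(u)$ and $t(u)$ for its origin and terminus, and $Z(u)\subseteq X$ for the cylinder of infinite paths beginning with $u$. The space $X$ is compact. It has no isolated points, since every finite path can be continued to a vertex with two outgoing edges.

If $t(u)=t(v)$, the map $Z(u)\to Z(v)$, $ux\mapsto vx$, is a *prefix replacement*. The group $\Gamma$ consists of the homeomorphisms of $Y$ that agree near each point with a prefix replacement. This is the groupoid definition spelled out, because the sets $\{(vx,|v|-|u|,ux): ux\in X\}$ form a basis of compact open sets for $\mathcal G_{\mathfrak g}$.

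**Coloured trees** ([L, Section 3.1]). Let $T$ be a locally finite rooted tree in which every vertex has a child. Write $T_u$ for the subtree formed by $u$ and its descendants. A *cut* is a finite set of non-root vertices meeting every ray from the root exactly once. An *almost automorphism* is an isomorphism of rooted forests
$$\bigsqcup_{u\in A}T_u\longrightarrow\bigsqcup_{v\in B}T_v,$$
where $A$ and $B$ are cuts. Two of these are identified if they agree outside a finite set. They form a group under composition.

A *colouring structure* $\mathscr C$ consists of:

- a label $\ell(u)$ in a finite set $L$ for each non-root vertex $u$, such that no set $\ell^{-1}(l)$ lies in a proper subtree;
- pairwise disjoint finite sets of colours $D_{l,l'}$ for $l,l'\in L$;
- for each non-root $u$ and each $l'$, a bijective colouring by $D_{\ell(u),l'}$ of the edges from $u$ to its children with label $l'$.

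Put $D_l=\bigsqcup_{l'}D_{l,l'}$. A *patterning* $\mathscr P$ adds groups $F_l\le\operatorname{Sym}(D_l)$ that preserve each $D_{l,l'}$.

At each vertex $u$ of its domain, a label-preserving forest isomorphism induces a *local permutation* of the colours $D_{\ell(u)}$. Call the isomorphism *admissible* if this permutation always lies in $F_{\ell(u)}$, and *colour-preserving* if it is always trivial. Local permutations multiply under composition. So the almost automorphisms with an admissible representative form a group $\operatorname{AAut}_{\mathscr P}(T)$, and those with a colour-preserving representative form a subgroup $V_{\mathscr C}$.

**Local prime content** ([G], [L]). For a t.d.l.c. group $G$, the set $\operatorname{lpc}(G)$ consists of the primes $p$ such that every compact open subgroup has an open subgroup of index divisible by $p$.

Two subgroups are *commensurate* if their intersection has finite index in both. For $\Lambda\le\Gamma$, let $[\Lambda]$ be the class of subgroups of $\Gamma$ commensurate with $\Lambda$. The set $\operatorname{lpc}([\Lambda])$ consists of the primes $p$ such that every member of $[\Lambda]$ has a subgroup of finite index divisible by $p$.

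## 3. The tree

Put $N=\prod_{p\in P}p$, with $N=1$ if $P$ is empty.

Choose a simple cycle $c$ in $\mathfrak g$. Since $\mathfrak g$ is not a cycle, some edge $a$ does not lie on $c$. Let $\alpha$ be a shortest path from $t(a)$ to $o(c)$, and let $\beta$ be a shortest path from $o(c)$ to $o(a)$. Either may be empty, and by minimality neither contains $a$. Thus
$$r_i=\alpha\,c^{\,i}\beta\,a\qquad(0\le i<N)$$
are $N$ distinct paths that start at $t(a)$ and contain $a$ only as their last edge. Let $n$ be the largest of their lengths.

Fix $m\ge1$ such that $Y$ is a union of at least two cylinders $Z(u)$ with $|u|=m$. Call a finite path $u$ *long* if $|u|\ge m$ and $Z(u)\subseteq Y$. Extensions of long paths are long, and so are all prefixes of length at least $m$ of points of $Y$.

> **Definition.** A long path is *good* if it ends either in $a$ or in $n$ consecutive edges different from $a$. The tree $T$ consists of the good paths, ordered by the prefix relation, with the empty word added as root. The label $\ell(u)$ of a good path is its last edge.

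Let $L$ be the set of labels that occur. It contains $a$, by strong connectivity. For an infinite path $x$, let $h(x)$ be the prefix obtained by reading up to and including the first $a$, or reading $n$ edges, whichever is shorter.

**Lemma 1.**

1. *If $u$ is long and $ux\in X$, then $u\,h(x)$ is good.*
2. *If $u$ and $v$ are good and have the same label, then $uw$ is a good path if and only if $vw$ is.*
3. *If $u$ is good with label $a$, then $ur_0,\dots,ur_{N-1}$ are children of $u$ with label $a$.*
4. *Every vertex of $T$ has descendants of every label in $L$.*

*Proof.* (1) The path $h(x)$ either ends in $a$ or consists of $n$ edges different from $a$.

(2) As $u$ and $v$ have the same last edge, $uw$ is a path if and only if $vw$ is, and then both are long. If that last edge is $a$, or if $w$ contains $a$, then $uw$ and $vw$ agree from their last $a$ onwards, so both or neither are good. Otherwise both end in $n$ edges different from $a$, because $u$ and $v$ do.

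(3) The path $ur_i$ ends in $a$, so it is good. A path strictly between $u$ and $ur_i$ has between $1$ and $n-1$ edges after its last $a$, so it is not good.

(4) Given good paths $u$ and $v$, choose a path $z$ from $t(u)$ to $o(v)$. Then $uzv$ is good and has the label of $v$. ∎

By (1), each point of $Y$ has infinitely many good prefixes. The first has length at most $m+n$, and consecutive ones differ in length by at most $n$. Hence $T$ is locally finite and every vertex has a child. Sending a point to its good prefixes identifies $Y$ with the set of rays from the root, and identifies $Z(u)$ with the set of rays through $u$.

**The colouring and the patterning.** Colour the edge from a non-root vertex $u$ to its child $ud$ by the path $\ell(u)d$. Let $D_{l,l'}$ be the set of colours with first edge $l$ and last edge $l'$. By (2), vertices with the same label have the same set of outgoing colours. The root has at least two children, by the choice of $m$, so (4) shows that no $\ell^{-1}(l)$ lies in a proper subtree. We have obtained a colouring structure $\mathscr C$.

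By (3), the set $D_{a,a}$ contains the $N$ colours $ar_0,\dots,ar_{N-1}$. Let $F_a$ be generated by an $N$-cycle on these colours, and let $F_l$ be trivial for $l\ne a$. This is a patterning $\mathscr P$ with $\prod_l|F_l|=N$.

**Lemma 2.** *The action on rays is an isomorphism $V_{\mathscr C}\to\Gamma$.*

*Proof.* If $u$ and $v$ have the same label, the unique colour-preserving isomorphism $T_u\to T_v$ is $uw\mapsto vw$. It acts on rays as a prefix replacement. So the action gives a homomorphism $V_{\mathscr C}\to\Gamma$.

For injectivity, it suffices to show that $ux\mapsto vx$ is the identity on $Z(u)$ only if $u=v$. Otherwise one of $u,v$ extends the other by a non-empty path $w$, and $x=wx$ for every infinite path $x$ starting at $t(u)$. Then $Z(u)$ is the single point $uww\cdots$, whereas $X$ has no isolated points.

For surjectivity, let $g\in\Gamma$ and $y\in Y$. Near $y$, the map $g$ is a prefix replacement $ux\mapsto vx$, where $y=ux_0$. By appending a sufficiently long prefix of $x_0$ to both $u$ and $v$, and shortening $x_0$ accordingly, we may assume that $u$ and $v$ are long and that the formula holds on all of $Z(u)$. Now append $h(x_0)$ to both. By Lemma 1(1) both become good, and they have the same last edge.

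Thus $Y$ is covered by cylinders $Z(u)$ on which $g$ is induced by a colour-preserving isomorphism $T_u\to T_v$. Take a finite subcover, and discard each $u$ that properly extends another. The remaining cylinders $Z(u)$ partition $Y$, and so do their images $Z(v)$. Hence the $u$'s form a cut and the $v$'s form a cut, and $g$ comes from $V_{\mathscr C}$. ∎

## 4. The completion

Identify $\Gamma$ with $V_{\mathscr C}$, and let $\varphi$ be its inclusion in $G=\operatorname{AAut}_{\mathscr P}(T)$. In this section, *depth* means distance from the root in $T$.

For $j\ge1$, let $K_j$ be the group of automorphisms of $T$ that fix all vertices of depth at most $j$ and are admissible away from the root. Put $K=K_1$. Since every vertex has a child, an automorphism is determined by its values outside any finite set. So $K$ is a subgroup of $G$.

An element of $K$ is the same thing as an arbitrary choice of a local permutation in $F_{\ell(u)}$ at each non-root vertex $u$. It lies in the normal subgroup $K_j$ exactly when the choices at depths less than $j$ are trivial. Therefore $K=\varprojlim K/K_j$ is profinite, and
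$$[K:K_j]=N^{b_j},$$
where $b_j$ is the number of vertices with label $a$ and depth less than $j$. By Lemma 1(3), $b_j\to\infty$.

**The topology.** Represent $g\in G$ admissibly between cuts $A$ and $B$ whose vertices have depth at most $s$. Then $g$ changes depths by at most $s$. For $k\in K_{j+s}$, the map $gkg^{-1}$ fixes $B$ pointwise and fixes every vertex of depth at most $j$ in its domain. Extending it by the identity to the rest of $T$, we see that
$$gK_{j+s}\,g^{-1}\subseteq K_j .$$
Consequently, given $g,g'\in G$ and $j$, all large $i$ satisfy
$$(gK_i)(g'K_j)\subseteq gg'K_j\qquad\text{and}\qquad(gK_i)^{-1}\subseteq g^{-1}K_j.$$
So the cosets $gK_j$ form a basis for a group topology on $G$. The profinite group $K$ is an open subgroup, so $G$ is t.d.l.c.

**Density.** Let $g\in G$. For all large $j$, it has an admissible representative defined on the subtrees rooted at depth $j$. Let $\gamma\in\Gamma$ map $T_u$ to $T_{g(u)}$ preserving colours, for each $u$ of depth $j$. Then $\gamma^{-1}g\in K_j$, that is, $\gamma\in gK_j$. Hence $\Gamma$ is dense in $G$.

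Put $\Lambda=\Gamma\cap K$. Density gives $\Lambda K_j=K$, so
$$[H:H\cap K_j]=N^{b_j}\qquad\text{for both }H=K\text{ and }H=\Lambda. \tag{$*$}$$
Every compact open subgroup $U\le G$ is commensurate with $K$, so $[\varphi^{-1}(U)]=[\Lambda]$. In particular, $\Lambda$ is commensurate with all its $\Gamma$-conjugates. It remains to show that $\operatorname{lpc}(G)=\operatorname{lpc}([\Lambda])=P$.

**Every prime $p\in P$ occurs.** Let $H$ be $K$ or $\Lambda$. Let $Q\le G$ be commensurate with $H$, and put $R=Q\cap H$. By $(*)$, the number $N^{b_j}$ divides
$$[H:R\cap K_j]=[H:R]\,[R:R\cap K_j].$$
The first factor is fixed and $b_j\to\infty$, so $p$ divides the second factor for large $j$. Then $R\cap K_j$ is a subgroup of $Q$ of finite index divisible by $p$. It is open if $H=K$ and $Q$ is open. Thus $p\in\operatorname{lpc}(G)$ and $p\in\operatorname{lpc}([\Lambda])$.

**No prime $p\notin P$ occurs.** An open subgroup of $K$ contains some $K_j$, so its index divides a power of $N$. Hence $p\notin\operatorname{lpc}(G)$.

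Now let $\gamma\in\Lambda$. Since $\gamma\in V_{\mathscr C}$, there is a $j$ such that its local permutations at depths at least $j$ are trivial. The same holds for its powers, because $\gamma$ preserves depth. The power $\gamma^{N^{b_j}}$ lies in $K_j$, so its other local permutations are trivial too, and it is the identity.

Every element of $\Lambda$ therefore has order dividing a power of $N$. By Cauchy's theorem, every finite quotient of $\Lambda$ has order prime to $p$. A subgroup of finite index contains a normal subgroup of finite index, so its index is also prime to $p$. Hence $p\notin\operatorname{lpc}([\Lambda])$, and the theorem is proved. ∎

## 5. Example: Thompson's group $V$

Take one vertex with loops $0$ and $1$, and put $Y=X$, $m=1$, $c=0$ and $a=1$. Then $r_i=0^i1$ and $n=N$. The good words are those ending in $1$ or in $0^N$.

A vertex $u$ with label $0$ has children $u0$ and $u1$. A vertex $u$ with label $1$ has children
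$$u1,\quad u01,\quad\dots,\quad u0^{N-1}1,\quad u0^N,$$
and $F_1$ permutes the first $N$ of them cyclically. The numbers of children of each label form the matrix
$$\begin{pmatrix}1&1\\1&N\end{pmatrix}.$$
For prime $N$ this is the matrix of [L, Example 4.5], where its full group is identified with $V$ by Matsumoto's theorem. Here the identification consists of cutting a binary sequence at its good prefixes.
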